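# Divergence of the thermoelectric figure of merit in billiards with one heavy rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermoelectric transport in open billiards whose particles interact through freely rotating scatterers. Simulations of a Lorentz channel had suggested that this interaction lowers the efficiency. We prove that it can raise the efficiency arbitrarily close to the Carnot limit. In a half-annular channel of fixed size whose outer wall rotates freely, $ZT$ grows at least as the square root of the rotor-to-particle mass ratio, while the electric conductance stays above $3\pi/16$ of its ballistic value. If the inner disk rotates instead, we obtain the limit of $ZT$ in closed form. It exceeds the noninteracting value and is unbounded as the channel narrows. The bounds hold for the deterministic many-particle dynamics, uniformly in the density, with no ergodic or hydrodynamic assumption.

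## 1. Introduction

A thermoelectric device turns a temperature difference into electric power. For small differences its best efficiency is fixed by the figure of merit,

$$
ZT=\frac{\sigma S^2T}{\kappa},\qquad \eta_{\max}=\eta_{\rm carnot}\,\frac{\sqrt{1+ZT}-1}{\sqrt{1+ZT}+1}. \tag{1}
$$

Here $\sigma$ is the electric conductance, $S$ the Seebeck coefficient, and $\kappa$ the thermal conductance at zero electric current. A basic problem is to find microscopic mechanisms that make $ZT$ large.

Two mechanisms are well understood for noninteracting particles. One is to transmit only a narrow window of energies [1], which also suppresses $\sigma$. The other, found by Casati, Mejía-Monasterio and Prosen [2], is to use molecules with many degrees of freedom. Casati and Mejía-Monasterio [3] added the rotating-disk interaction of [4] to the model of [2]. In their simulations $ZT$ decreased as the disks became heavier. They proposed that the noninteracting value is an upper limit, on the ground that any interaction tends to lower the efficiency.

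Later work pointed the other way for particles that collide directly. Simulations of a hard-point gas showed $ZT$ growing with the system size [5]. Benenti, Casati and Wang [6] explained this by momentum conservation, and the effect was also observed in two dimensions [7]. Luo et al. [8] found numerically that such gases approach the best power–efficiency curve allowed by linear response. The argument of [6] needs the thermodynamic limit. It also assumes that momentum is the only relevant conserved quantity, and that the limits of long time and large size commute. These assumptions were supported by simulation.

In this paper we prove that $ZT$ diverges in a billiard of fixed size and density, with a single rotor and the collision rule of [4]. If $\Lambda$ denotes the mass ratio, we obtain for large $\Lambda$

$$
ZT\ge {\rm const}\cdot\Lambda^{1/2}, \tag{2}
$$

already for a monatomic gas. To our knowledge this is the first proof of divergence for a deterministic interacting billiard gas. We also show that heavy rotors suppress $\kappa$ in general geometries.

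The idea that one conserved quantity produces an Onsager matrix of rank one is taken from [6], and goes back to Mazur's inequality [9]. Our estimate of the remainder adapts the forward–backward martingale method of [10] and the variational viewpoint of [11]. The geometry resembles Gaede's drag pump [12]. A different billiard engine with a sliding wall was simulated in [13].

Section 2 defines the transport coefficients. Section 3 treats heavy rotors in a general billiard, and Section 4 treats annular channels. Section 5 concludes, and the technical estimates are proved in three appendices.

## 2. Thermoelectric transport

We set the particle mass and charge, Boltzmann's constant and the reference temperature equal to one. The billiard is a bounded plane region whose boundary consists of finitely many segments and circular arcs. Two segments L and R, of length $\lambda$, are open to reservoirs. Some arcs are rims of freely rotating scatterers, which we call rotors. The rest of the boundary reflects specularly. Point particles move freely and do not collide with one another.

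A particle has $D\ge2$ degrees of freedom and energy $E=v^2/2+I$. The internal energy $I$ is thermal at injection and is unchanged by collisions. For $D=2$ we have $I=0$, which is the monatomic gas of [3].

Particles that reach an opening are removed. At equilibrium with density $\rho$ and chemical potential $\mu$, each reservoir injects a Poisson stream of rate $\gamma=\lambda\rho/\sqrt{2\pi}$, with the effusive Maxwell distribution. We write $\langle\cdot\rangle$ for the average over particles injected at L. Their speed has density proportional to $v^2e^{-v^2/2}$, and their energy has a Gamma distribution with mean and variance $c=(D+1)/2$. The enthalpy per particle is $h=c+1/2$. We assume $\mu\le c$, which includes the choice $\mu=0$.

The system starts at equilibrium. From time zero on, the injection intensities at L and R are multiplied by $e^{\delta f/2}$ and $e^{-\delta f/2}$, where $\delta>0$ and $f(E)=f_0+f_1E$. This corresponds to

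$$
\mu_{\rm L}/T_{\rm L}-\mu_{\rm R}/T_{\rm R}=\delta f_0,\qquad 1/T_{\rm R}-1/T_{\rm L}=\delta f_1 .
$$

Expectations with and without the bias are denoted by $\mathbb E_\delta$ and $\mathbb E$.

For an affine function $g(E)$, let $A_g$ be the sum of $\pm g$ over the particles entering during $[0,\tau]$, with $+$ at L and $-$ at R. Let $B_g$ be the same sum over the particles leaving. The current of $g$, averaged over the two openings, is

$$
J_g=\mathbb E_\delta Q_g/\tau,\qquad Q_g=\tfrac12(A_g-B_g). \tag{3}
$$

Thus $J_1$ is the particle current and $J_E$ the energy current.

The derivative of the Poisson likelihood at $\delta=0$ is $A_f/2$. Time reversal preserves the equilibrium process and exchanges $A$ with $B$ (Appendix A). This gives the Green–Kubo formula

$$
L_\tau(g,f):=\partial_\delta J_g\big|_{\delta=0}=\frac{\mathbb E\,Q_gQ_f}{2\tau},\qquad 0\le L_\tau(f,f)\le\gamma\langle f^2\rangle . \tag{4}
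$$

The upper bound follows from $\mathbb EA_f^2=\mathbb EB_f^2=2\gamma\tau\langle f^2\rangle$. By the Onsager matrix $L$ we mean any limit point of $L_\tau$ as $\tau\to\infty$. All our statements hold for every limit point. The transport coefficients are

$$
\sigma=L(1,1),\qquad S=\frac{L(1,E)}{\sigma}-\mu,\qquad \kappa=\frac{\det L}{\sigma}=\min_y L(E-y,E-y). \tag{5}
$$

Without interaction, $L(g,f)$ is $\gamma\langle fg\rangle$ times the transmission probability. One recovers the figure of merit of [2, 3],

$$
(ZT)_0=(c-\mu)^2/c. \tag{6}
$$

An energy filter can improve on (6), but it cannot remove $\kappa$ at fixed $\sigma$. Indeed, the transmitted energies have a probability density bounded by $\gamma/\sigma$. Their variance $\kappa/\sigma$ is therefore at least $(\sigma/\gamma)^2/12$.

Equation (4) also limits how much an interaction can lower $ZT$. If $\det L>0$, then in the basis $(1,E-\mu)$ we have $1+ZT=L_{11}(L^{-1})_{11}$. Inversion reverses the order of positive matrices, so

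$$
1+ZT\ge\frac{\sigma}{\gamma}\,\bigl(1+(ZT)_0\bigr). \tag{7}
$$

## 3. Particle-particle interaction

A rotor of radius $R$ has moment of inertia $\Lambda R^2$, so that $\Lambda$ is the mass ratio of [3] up to a numerical factor. Let $x/\sqrt\Lambda$ be the velocity of its rim. At equilibrium $x$ has the standard normal distribution $\mathcal N$.

A collision reverses the normal velocity of the particle. The tangential velocity $w$ changes according to the rule of [4]:

$$
x'=rx+sw,\qquad w'=sx-rw,\qquad r=\frac{\Lambda-1}{\Lambda+1},\quad s=\frac{2\sqrt\Lambda}{\Lambda+1}. \tag{8}
$$

A heavy rotor thus sends most particles back along their incoming path. We shall use this fact without following the particles that fail to return.

A *flight* is a piece of trajectory between consecutive visits to rotors or openings; it may contain reflections from fixed walls. Particles that fly from opening to opening are called *direct*. They are independent of the rest of the system. Let $p$ be the fraction of the particles injected at L that fly directly to R.

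A collision with a rotor is described by the incoming values $(x,z)$, where $z=(a,n,w,I)$, $a$ is the arc length along the rim and $n>0$ is the normal speed. With $P(dI)$ the thermal law of $I$, we define the flux measure and a scalar product by

$$
d\nu=\frac{\rho}{2\pi}\,n\,e^{-(n^2+w^2)/2}\,da\,dn\,dw\,P(dI),\qquad (G,G')=\frac1{2\gamma}\int GG'\,d\mathcal N d\nu . \tag{9}
$$

Sums over rotors are understood. The scalar product does not depend on $\rho$.

Put $\epsilon(z)=+1$ if the incoming flight began at L, $\epsilon=-1$ if it began at R, and $\epsilon=0$ otherwise. This label depends only on $a$ and $w/n$. A collision with $\epsilon\ne0$ is called an *arrival*. We assume that, as a function of $w/n$, the label has a number of jumps bounded uniformly in $a$. This holds whenever flights from openings to rotors contain a bounded number of reflections, since $\epsilon$ is then semialgebraic.

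The time reverse of a collision has the same $a,n,I$ and has $(x^*,w^*)=(-x',-w')$. This map is an involution that preserves $d\mathcal Nd\nu$. We write $G^*$ for the composition of a function $G$ with it. The outgoing particle flies to an opening exactly when $\epsilon^*\neq0$.

Call $G(x,z)$ a *test function* if it vanishes where $\epsilon=0$ and $G/(1+E)$ is bounded. Put $\bar G(x)=\int G\,d\nu$ and

$$
M_G=\sum G-\int_0^\tau\bar G(x_t)\,dt,\qquad \tilde M_G=\sum G^*-\int_0^\tau\bar G(-x_t)\,dt, \tag{10}
$$

where the sums run over all rotor collisions in $[0,\tau]$.

We call a sequence $(\delta,\tau)\to(0,\infty)$ *regular* if, for each rotor, the law of $x_t$ averaged over $[0,\tau]$ tends to $\mathcal N$ in total variation. Every $L(g,f)$ is the limit of $J_g/\delta$ along a regular sequence. Appendix A proves this, and shows that along every regular sequence

$$
\frac{\mathbb E_\delta M_G}{\gamma\delta\tau}\to(\epsilon f,G),\qquad \limsup\frac{|\mathbb E_\delta\tilde M_G|}{\gamma\delta\tau}\le\|\epsilon f\|\,\|G\|, \tag{11}
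$$

$$
\frac{J_g}{\gamma\delta}=p\langle fg\rangle+\frac{\mathbb E_\delta(M_{\epsilon g}-\tilde M_{\epsilon g})}{2\gamma\delta\tau}+o(1). \tag{12}
$$

Fix a finite-dimensional space of test functions containing all those used below. Along a subsequence, $\mathbb E_\delta\tilde M_G/(\gamma\delta\tau)$ converges on this space to a linear form $(Y,G)$. Hence

$$
\lim\frac{J_g}{\gamma\delta}=p\langle fg\rangle+\tfrac12(\epsilon f-Y,\epsilon g),\qquad \|Y\|\le\|\epsilon f\|. \tag{13}
$$

All the unknown dynamics is contained in the vector $Y$.

The particles that leave after one collision determine most of $Y$. Put $N=\lfloor s^{-3/2}\rfloor$, $X=(N+\frac12)s$ and

$$
\mathcal R=\{\epsilon\epsilon^*\ne0,\ |x|\le X,\ |x'|\le X\}.
$$

Let $\mathcal H$ be the space of square-integrable functions $H$ that are supported in $\mathcal R$, satisfy $H^*=H$, and have $\bar H$ even for each rotor. A test function in $\mathcal H$ satisfies $M_H=\tilde M_H$, and so

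$$
(Y,H)=(\epsilon f,H). \tag{14}
$$

The following approximation property is proved in Appendix B. *Let $F$ be a linear combination of $\epsilon$, $\epsilon E$ and $\epsilon^2w$ such that $\int Fw\,d\nu=0$ on each rotor. For $\Lambda\ge\Lambda_0$, the orthogonal projection $H$ of $F$ on $\mathcal H$ is a test function, and*

$$
\|F-H\|^2\le C\Lambda^{-1/2}. \tag{15}
$$

Here and below, $C$ and $\Lambda_0$ depend only on the billiard, on $D$ and on the coefficients of the functions involved. They do not depend on the density.

Take $f=g=E-h$. Under $\nu$ the speed and $I$ are independent of $(a,w/n)$. Moreover $\langle v^3\rangle=4\langle v\rangle$ and $\langle I\rangle=(D-2)/2$, so

$$
\langle v\,(E-h)\rangle=0. \tag{16}
$$

Thus (15) applies to $F=\epsilon f$. By (14), $Y-H$ is orthogonal to $H$, and so is $F-H$. Since $\|Y\|\le\|F\|$, we get $\|Y-H\|\le\|F-H\|$. The last term of (13) is then at most $\|F-H\|^2$. Using (5), we obtain our first result: *for $\Lambda\ge\Lambda_0$ and at every density,*

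$$
\kappa\le L(E-h,E-h)\le\gamma\left[p\left(c+\tfrac14\right)+C\Lambda^{-1/2}\right]. \tag{17}
$$

The number and arrangement of the rotors are arbitrary. If the assumption on the jumps of $\epsilon$ is dropped, (17) still holds with $C\Lambda^{-1/2}$ replaced by a term that vanishes as $\Lambda\to\infty$, uniformly in $\rho$.

## 4. Annular channels

To make $ZT$ large we must now keep $\sigma$ from vanishing together with $\kappa$. Consider the half annulus between concentric circles of radii $R_1<R_2$. Its two straight ends are the openings, so $\lambda=R_2-R_1$. In the *disk channel* the inner circle is a rotor and the outer one is fixed. In the *drum channel* the outer circle is a rotor and the inner one is fixed. A flight that ends on the rotor contains at most one reflection, so Section 3 applies.

Let $\beta=\arccos(R_1/R_2)$. A particle with impact parameter below $R_1$ alternates between the two circles, and sweeps an angle at most $\beta$ between them. Any other particle touches only the outer circle, and sweeps at most $2\beta<\pi$ per chord. Therefore $p=0$ for the drum, while for the disk

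$$
p=\frac1\lambda\int_{R_1}^{R_2}\sqrt{1-R_1^2/R^2}\,dR=\frac{\tan\beta-\beta}{\sec\beta-1}. \tag{18}
$$

In both channels the angular momentum $\ell$ about the centre is conserved during flights. A particle flying from the rotor to the rotor therefore arrives with the value of $w$ with which it left. Let $\mathcal P$ be $\sqrt\Lambda\,x$ plus the sum of $w$ over all such particles, and put $U=\epsilon^2w$.

The rule (8) conserves $\sqrt\Lambda\,x+w$, so $\mathcal P$ changes by $U+U^*$ at each collision. Mirror symmetry gives $\bar U=0$. Hence $M_U+\tilde M_U=\mathcal P(\tau)-\mathcal P(0)$. The mean of this difference is $o(\delta\tau)$ by Appendix A, so

$$
(Y,U)=-(\epsilon f,U). \tag{19}
$$

The function $U$ is orthogonal to $\mathcal H$. Indeed, on $\mathcal R$ we have $U+U^*=-\sqrt\Lambda\,(x+x^*)$. Thus $(U,H)=-\sqrt\Lambda\,(x,H)$, which vanishes because $\bar H$ is even.

Write $\epsilon f=f_H+f_U+f_\perp$, where the first two terms are the projections on $\mathcal H$ and on $U$. Decompose $\epsilon g$ in the same way. Applying (15) to $\epsilon f-f_U$ and $\epsilon g-g_U$ gives $\|f_\perp\|^2,\|g_\perp\|^2\le C\Lambda^{-1/2}$. We take $Y$ in the span of these six components. By (13), (14) and (19),

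$$
Y=f_H-f_U+Y_\perp,\qquad \|Y_\perp\|\le\|f_\perp\|,
$$

with $Y_\perp$ in the span of $f_\perp$ and $g_\perp$. Consequently

$$
\tfrac12(\epsilon f-Y,\epsilon g)=(f_U,g_U)+\tfrac12(f_\perp-Y_\perp,g_\perp). \tag{20}
$$

The last term has modulus at most $C\Lambda^{-1/2}$.

To compute the first term, let $\chi$ indicate that an injected particle meets the rotor. At its first collision $w$ is a fixed multiple of $\ell$. The product $\ell\chi$ equals $v$ times a function of the entry point and direction. So (16) and mirror symmetry give

$$
(f_U,g_U)=b\,f(h)\,g(h),\qquad b=\frac{\langle\ell\chi\rangle^2}{\langle\ell^2\chi\rangle}.
$$

Appendix C shows that in these channels every sequence $(\delta,\tau)\to(0,\infty)$ is regular. The argument above applies to a subsequence of any such sequence. We have reached our main result: *in both channels, for $\Lambda\ge\Lambda_0$ and at every density,*

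$$
\limsup_{\delta\to0,\ \tau\to\infty}\left|\frac{J_g}{\gamma\delta}-p\langle fg\rangle-b\,f(h)g(h)\right|\le C\Lambda^{-1/2}. \tag{21}
$$

The two limits may be taken in any order. Thus (21) describes the long-time currents at small finite bias, as well as the Green–Kubo matrix $L$.

For $f=g$ the last term of (20) is nonnegative. This remains true if $\mathcal H$ is replaced by $\{0\}$, in which case (15) is not needed. Hence, for every $\Lambda>0$,

$$
L(f,f)\ge\gamma\left[p\langle f^2\rangle+b\,f(h)^2\right],\qquad \sigma\ge\gamma\,(p+b). \tag{22}
$$

Together with (7), this shows that the growth of $ZT$ with $D$ survives in these channels at every interaction strength.

Consider first the drum, for which $\chi=1$. The entry radius is uniform, and the velocity component normal to the opening has a Rayleigh distribution. Therefore

$$
b=\frac{3\pi}{16}\,\frac{(R_1+R_2)^2}{R_1^2+R_1R_2+R_2^2}\in\left(\frac{3\pi}{16},\frac\pi4\right).
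$$

From (17), (21) and (22) we obtain $\sigma\ge\gamma b$, $S=h-\mu+O(\Lambda^{-1/2})$ and $\kappa\le C\gamma\Lambda^{-1/2}$. Since $h-\mu\ge1/2$, for large $\Lambda$

$$
ZT\ge C^{-1}(h-\mu)^2\,\Lambda^{1/2}. \tag{23}
$$

This proves (2). The thermal conductance vanishes at finite $\sigma$, which no energy filter can achieve, as we saw in Section 2.

The efficiency can also be read directly from (21). Take $f=E-h+\xi(h-\mu)$ with $0<\xi<1$. To first order, $\Delta T=\eta_{\rm carnot}=\delta$ and $\mu_{\rm R}-\mu_{\rm L}=\delta(1-\xi)(h-\mu)$. The power is $(\mu_{\rm R}-\mu_{\rm L})J_1$, and the heat current is $(h-\mu)J_1+J_{E-h}$ to the same order. In the limit of long times and small bias, and up to relative errors $O(\Lambda^{-1/2}/\xi)$,

$$
\frac{\eta}{\eta_{\rm carnot}}=1-\xi,\qquad \frac{\text{power}}{(\Delta T)^2}=\gamma b\,(h-\mu)^2\,\xi(1-\xi). \tag{24}
$$

This is the optimal power–efficiency curve approached in the simulations of [8]. The choice $\xi=\Lambda^{-1/4}$ gives $\eta/\eta_{\rm carnot}\ge1-C\Lambda^{-1/4}$.

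For the disk channel the direct particles leave a finite heat leak. The limiting matrix in (21) has determinant $p\,[c(p+b)+b/4]$, and so

$$
\lim_{\Lambda\to\infty}ZT=\frac{\left[(p+b)(c-\mu)+b/2\right]^2}{p\left[c(p+b)+b/4\right]}. \tag{25}
$$

The denominator is less than $c(p+b)^2$, so (25) exceeds the noninteracting value (6) for all $R_1<R_2$. In a narrow channel $b\to\pi/4$ and $p\simeq\frac23\sqrt{2\lambda/R_1}$. For $D=2$ and $\mu=0$, where $(ZT)_0=3/2$, the limit (25) is then asymptotic to

$$
\frac{3\sqrt2\,\pi}{7}\sqrt{R_1/\lambda}.
$$

One ordinary rotating disk is therefore enough to give a monatomic gas an arbitrarily large figure of merit.

## 5. Conclusions

The noninteracting figure of merit is not an upper bound for the rotating-disk interaction. Heavy rotors suppress all thermal conduction except that of the direct particles. When the walls also conserve angular momentum, the electric conductance survives. In the drum channel $ZT$ then diverges at least as $\Lambda^{1/2}$, at fixed size and density.

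This does not conflict with the numerical data of [3], since the Lorentz channel has no such conservation law. For that geometry our argument bounds $\kappa$ but gives no lower bound on $\sigma$. We have not shown that the exponent in (23) is optimal, or that the stationary state is unique. Our efficiency bounds concern small temperature differences.

## Appendix A. Coupling with the thermochemical baths

In the appendices, $K$ denotes constants that may also depend on $\rho$ and $\Lambda$, but not on $\delta$ or $\tau$.

The equilibrium state is a Poisson gas with Maxwellian velocities, together with independent normal rotors. It is stationary, and the law of its history is invariant under reversal of time and of all velocities. These properties are standard for such models; see [4, 14]. To verify them, place each particle that is outside the billiard on a half-line, at a distance equal to the time until its entry or since its exit. The resulting flow is deterministic and reversible. It preserves energy and phase volume, because (8) is orthogonal, and hence it preserves the grand-canonical state. As usual, singular trajectories form a null set. The biased process on $[0,\tau]$ is absolutely continuous with respect to the equilibrium one.

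*Entropy.* The rotor collisions depend only on the initial state and on the injections of non-direct particles. By Liouville's theorem, the first flight carries the injection measure of these particles to $\nu$ restricted to $\{\epsilon\neq0\}$. The relative entropy of these data with respect to equilibrium is therefore

$$
\Sigma=\tau\int(ye^y-e^y+1)\,d\nu=\tfrac14\gamma\tau\delta^2\left(\|\epsilon f\|^2+O(\delta)\right),\qquad y=\delta\epsilon f/2 .
$$

For any function $V$ of the same data, the entropy inequality reads

$$
\mathbb E_\delta V\le\Sigma+\ln\mathbb E\,e^{V}. \tag{26}
$$

Suppose $L_{\tau_k}\to L$. Choose $\delta_k$ so small that $\delta_k^2\tau_k\to0$ and $J_g/\delta_k-L_{\tau_k}(g,f)\to0$. Then $\Sigma\to0$, and the sequence is regular by Pinsker's inequality.

*Boundary terms.* Let $\Phi$ be a function of the rotors and the non-direct particles, bounded by $K(1+\text{particle number}+\text{energy})$. At equilibrium $\Delta\Phi=\Phi(\tau)-\Phi(0)$ has mean zero and an exponential moment bounded uniformly in $\tau$. Hence $\ln\mathbb Ee^{\theta\Delta\Phi}\le K\theta^2$ for small $\theta$. Taking $V=\pm j\delta\,\Delta\Phi$ in (26) gives

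$$
\frac{|\mathbb E_\delta\Delta\Phi|}{\delta\tau}\le \frac Kj+\frac{Kj}\tau .
$$

Since $j$ is arbitrary, $\mathbb E_\delta\Delta\Phi=o(\delta\tau)$. This applies in particular to $\mathcal P$.

The contribution of the non-direct particles to $Q_g$ differs from $\frac12(M_{\epsilon g}-\tilde M_{\epsilon g})$ by such a term. The corresponding $\Phi$ is the sum of $\pm g/2$ over the particles on their first or last flight. The direct particles move independently, and by dominated convergence they contribute $\gamma\delta p\langle fg\rangle+o(\delta)$ to $J_g$. This proves (12).

*Incoming particles.* Let $t_1(z)$ be the duration of the first flight. The arrivals form a Poisson process with intensity $e^{\delta\epsilon f/2}d\nu\,dt$ for $t>t_1(z)$, and $d\nu\,dt$ before. The rotor velocities just before time $t$ depend only on earlier arrivals and on initial data independent of the arrivals. Thus

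$$
\mathbb E_\delta M_G=\int_0^\tau\! dt\;\mathbb E_\delta\!\int_{t_1<t} G(x_t,z)\left(e^{\delta\epsilon f/2}-1\right)d\nu .
$$

Removing the restriction $t_1<t$ changes this by $o(\delta\tau)$, by dominated convergence. Expanding the exponential and using regularity gives the first part of (11).

*Outgoing particles.* The sum in $\tilde M_G$ is the sum of $G$ over the arrivals of the reversed history, in which the rotor variables are $-x_t$. At equilibrium, the exponential martingale of these Poisson arrivals gives, for small $\theta$,

$$
\mathbb E\exp\left[\theta\sum G^*-\int_0^\tau\!dt\int\left(e^{\theta G(-x_t,z)}-1\right)d\nu\right]\le1 .
$$

Let $m$ be the time-averaged law of $x_t$ under the bias. Then (26) yields

$$
\theta\,\mathbb E_\delta\tilde M_G\le\Sigma+\tau\int\left(e^{\theta G}-1-\theta G\right)(-x,z)\,dm\,d\nu .
$$

Put $\theta=\pm j\delta/2$ with $j>0$. Along a regular sequence we get

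$$
2j\,\limsup\frac{|\mathbb E_\delta\tilde M_G|}{\gamma\delta\tau}\le\|\epsilon f\|^2+j^2\|G\|^2 .
$$

Optimizing over $j$ gives the second part of (11). Without regularity, the same formulas show that

$$
|\mathbb E_\delta M_G|+|\mathbb E_\delta\tilde M_G|\le K\delta\tau\quad\text{whenever }|G|\le1. \tag{27}
$$

## Appendix B. Collision rules for a heavy rotor

We prove (15). The rotors can be treated separately, and those with no arrivals can be ignored. We take $\Lambda$ large, so that $s$ and $sX$ are small. The operator

$$
\Pi G=\tfrac12\mathbf 1_{\mathcal R}\,(G+G^*)
$$

is an orthogonal projection. The space $\mathcal H$ consists of the functions in its range that are orthogonal to all odd functions of $x$.

*Step 1: $F$ is close to $\Pi F$.* We have $w^*=rw-sx$. Where $\epsilon=\epsilon^*$, this gives $|F-F^*|\le Cs(1+w^2+x^2)$.

Where $\epsilon\ne\epsilon^*$, a jump point $w_0$ of $\epsilon$ lies between $w$ and $w^*$. For fixed $a,n$ there are boundedly many such points. The variables $(w\pm w^*)/2$ are independent and normal, with variances $(1\pm r)/2$. Hence the event $|(w+w^*)/2-w_0|\le|w-w^*|/2$ has probability $O(s)$, uniformly in $w_0$. The same holds with any fixed polynomial weight in $w,w^*$. Therefore $\|F-F^*\|^2\le Cs$.

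Where $\epsilon\epsilon^*=0$ we have $|F|\le|F-F^*|$. The cutoff at $X$ contributes at most $Ce^{-X^2/4}$, by the Cauchy–Schwarz inequality. Thus

$$
\|F\mathbf 1_{\mathcal R^c}\|^2\le\|F-\Pi F\|^2\le\|F-F^*\|^2+Ce^{-X^2/4}\le Cs. \tag{28}
$$

This is the only use of the assumption on jumps. Without it, $\|F-F^*\|$ still tends to zero, because orthogonal maps of $(x,w)$ act continuously on the Gaussian $L^2$ space.

*Step 2: an extension estimate.* Let $\mathsf E$ denote the average over independent standard normal $x$ and $w$. For odd $\phi$ put $\nabla\phi=\phi(x')-\phi(x)$, so that $\Pi\phi=-\frac12\mathbf 1_{\mathcal R}\nabla\phi$. If $\phi_j$ are the coefficients of $\phi$ in the orthonormal Hermite basis, then $\mathsf E(\nabla\phi)^2=2\sum_j(1-r^j)\phi_j^2$. Since $s^2/2\le1-r\le s^2$, it follows that

$$
s^2\,\mathsf E\phi^2\le\mathsf E(\nabla\phi)^2\le2s^2\,\mathsf E(d\phi/dx)^2 . \tag{29}
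$$

We claim that every odd $\phi\in L^2[-X,X]$ has an odd extension $\hat\phi$ to the real line with

$$
\mathsf E(\nabla\hat\phi)^2\le C\|\Pi\phi\|^2. \tag{30}
$$

Orient the rim so that arrivals with $w>0$ have positive measure, and set

$$
W(w,w^*)=\int\epsilon^2(a,w/n)\,\epsilon^2(a,w^*/n)\,ne^{-n^2/2}\,dn\,da .
$$

On $(0,\infty)^2$ this function is positive on the diagonal. It is also continuous there, by continuity of translations in $\ln n$.

Suppose $|x|,|x'|\le X$ and $s\le x'-x\le4s$. Then $w=(x'-rx)/s$ and $w^*=(rx'-x)/s$ both lie within $sX$ of $(x'-x)/s\in[1,4]$. Hence $W\ge C^{-1}$ for these pairs. Integrating over them, with $dw=dx'/s$, we find

$$
\frac1s\iint(\phi(x')-\phi(x))^2\,d\mathcal N(x)\,dx'\le C\|\Pi\phi\|^2. \tag{31}
$$

Divide $[-X,X]$ into cells $\Gamma_i$ of length $s$, centred at the points $is$ with $|i|\le N$. Let $u_i$ be the mean of $\phi$ on $\Gamma_i$, and let $d_i=\int_{\Gamma_i}(\phi-u_i)^2dx$. Then

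$$
\frac1s\iint_{\Gamma_i\times\Gamma_j}(\phi(x')-\phi(x))^2\,dx\,dx'=d_i+d_j+s(u_i-u_j)^2 .
$$

The squares with $j=i+2$ and $j=i+3$ lie in the domain of (31). Neighbouring cells $i$ and $i+1$ can be compared through cell $i+3$ or cell $i-2$. Since $sX\le1$, the normal density varies by a bounded factor over four consecutive cells. Therefore

$$
\sum_i e^{-(is)^2/2}\left[d_i+s(u_{i+1}-u_i)^2\right]\le C\|\Pi\phi\|^2 ,
$$

where we put $u_{N+1}=u_N$. Let $\psi$ interpolate linearly between the values $\psi(is)=u_i$, and be constant beyond $\pm Ns$. It is odd, and the last inequality gives

$$
\int_{-X}^X(\phi-\psi)^2\,d\mathcal N+s^2\,\mathsf E(d\psi/dx)^2\le C\|\Pi\phi\|^2 .
$$

Define $\hat\phi$ as $\phi$ on $[-X,X]$ and $\psi$ outside. The upper bound in (29), applied to $\psi$, and the triangle inequality now give (30).

*Step 3: the projection.* By (29) and (30), the map $\phi\mapsto\Pi\phi$ is bounded below on the odd functions in $L^2[-X,X]$. Its range is therefore closed. Let $\Pi\phi$ be the projection of $F$ on this range. Then $H=\Pi F-\Pi\phi$, and

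$$
\|F-H\|^2=\|F-\Pi F\|^2+\|\Pi\phi\|^2,\qquad 2\|\Pi\phi\|^2=(F\mathbf 1_{\mathcal R^c},\nabla\hat\phi)-(F,\nabla\hat\phi).
$$

By (28) and (30), the first scalar product is at most $Cs^{1/2}\|\Pi\phi\|$.

For the second, integrate $F$ over $a,n,I$ with the weights in (9). This gives a function $k(w)$ with $|k|\le C(1+w^2)$. Its Hermite coefficient $k_1$ vanishes, by the hypothesis on $F$. Since $\hat\phi$ is odd,

$$
(F,\nabla\hat\phi)=\mathsf E\,k(w)\hat\phi(rx+sw)=\sum_{j\ge3}s^jk_j\hat\phi_j .
$$

By (29) and (30), this is at most $Cs^2\|\Pi\phi\|$ in modulus. Hence $\|\Pi\phi\|^2\le Cs$. As $s\le2\Lambda^{-1/2}$, the bound (15) follows.

*Step 4: $H$ is a test function.* Let $\zeta(x)=\int\mathbf 1_{\mathcal R}\,d\nu$. The collisions used in (31) show that $\zeta\ge K^{-1}$ on $[-X,0]$. Given $x$, the variable $x'$ has a bounded density, and $\phi$ is integrable. Thus $2\overline{\Pi\phi}(x)-\zeta(x)\phi(x)$ is bounded, and so is $\overline{\Pi F}$. Since $\bar H$ is even, $[\zeta(x)+\zeta(-x)]\phi(x)$ is bounded, and hence so is $\phi$. Finally $E^*\le E+X^2/2$ on $\mathcal R$. It follows that $|H|\le K(1+E)$.

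## Appendix C. The rotor under a small bias

We show that every sequence $(\delta,\tau)\to(0,\infty)$ is regular in the annular channels, for $\Lambda\ge3$.

Let $\Theta(w/n)<\pi$ be the angle swept by a flight from rotor to rotor in the full annulus. A collision is an arrival exactly when it lies within an angle $\Theta$ of the opening behind the particle. For $ww^*>0$ we therefore have

$$
W(w,w^*)\propto\int\min\{\Theta(w/n),\Theta(w^*/n)\}\,ne^{-n^2/2}\,dn .
$$

The function $\Theta(y)$ is continuous and positive for $y\ne0$. For large $|y|$ it tends to $2\beta$ in the disk channel, and equals $2\arctan(1/|y|)$ in the drum channel. So $W$ is continuous and positive where $ww^*>0$.

Consider arrivals with $1\le|w|\le2$ and $wx\le0$. They have $ww^*>0$ and $|w^*|=r|w|+s|x|\ge1/2$, so that $W\ge K^{-1}/|w^*|$. Each such particle that leaves at once removes an energy of at least $w^{*2}/2$. Energy is thus removed at a rate of at least $K^{-1}|x|$. The energy removed cannot exceed the initial energy plus the injected energy, whose mean is at most $K(1+\tau)$. For $\tau\ge1$, the time-averaged law $m$ therefore satisfies

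$$
\int|x|\,dm\le K. \tag{32}
$$

Let $q=dm/d\mathcal N$, and let $G$ be supported in $\{\epsilon\epsilon^*\ne0\}$ with $|G|\le1$. The sums in $M_G$ and $\tilde M_{G^*}$ coincide. The means of their integral terms differ by $\tau\int G\,[q(x)-q(x')]\,d\mathcal Nd\nu$. Choosing $G$ to be the sign of the bracket, we obtain from (27)

$$
\int_{\epsilon\epsilon^*\ne0}|q(x)-q(x')|\,d\mathcal Nd\nu\le K\delta. \tag{33}
$$

Given $x_0$, choose $w\neq0$ with $wx_0\le0$. By continuity of $W$, there are open intervals $\Gamma\ni x_0$ and $\Gamma'$ such that the weight of $(x,x')$ in (33) is bounded below on $\Gamma\times\Gamma'$. The triangle inequality gives

$$
\iint_{\Gamma\times\Gamma}|q(x_1)-q(x_2)|\,dx_1dx_2\to0 .
$$

Finitely many overlapping intervals of this kind cover any given compact interval. On it, therefore, the $L^1$ distance of $q$ from the constants tends to zero. By (32) no mass escapes to infinity, and $\int q\,d\mathcal N=1$. It follows that $q\to1$ in $L^1(\mathcal N)$, which is regularity.
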